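\documentclass[12pt,leqno]{amsart}

\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[OT2,T1]{fontenc}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
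\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tate--Shafarevich groups over cyclotomic fields]{Tate--Shafarevich groups of abelian varieties over almost all cyclotomic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Tate--Shafarevich group of a fixed non-zero abelian variety $A$ over the cyclotomic extensions $K(\mu_n)$ of a number field $K$. We prove that any given finite abelian group embeds in this group for a set of integers $n$ of density one. For each prime $p$ there is also a $\kappa>0$ such that its $p$-primary part has at least $\exp((\log n)^\kappa)$ elements for almost all $n$. The results are unconditional, and the proof uses no upper bound for the rank of $A$ over $K(\mu_n)$.
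\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tate--Shafarevich Groups in Cyclotomic Extensions}

The \textbf{Tate--Shafarevich group} of an abelian variety $A$ over a number field $K$ is
\[
\Sha(A/K)=\ker\Big(H^1(K,A)\longrightarrow\prod_v H^1(K_v,A)\Big).
\]
It measures the failure of the Hasse principle for torsors under $A$, and it is the counterpart for $A$ of the ideal class group.

In 1979, Cornell showed that every finite abelian group embeds in the class group of some cyclotomic field \cite{Co}. The ideal classes come from the ramified primes, and there are similar results for real cyclotomic fields \cite{CR}, \cite{MSW}. Ramified primes also enlarge the Selmer groups of an abelian variety \cite{Mat}, \cite{Ce}, but the new Selmer classes might all come from rational points. Clark and Sharif \cite{CS}, Creutz \cite{Cr}, and Ouyang and Xie \cite{OX} constructed extensions $L/K$ of fixed degree in which $\Sha(A/L)$ itself is large. In those constructions, the field $L$ is chosen to suit $A$.

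We show that no such choice is needed among the cyclotomic extensions. A statement holds for \textbf{almost all} $n$ if it holds for a set of positive integers of natural density one.

\begin{theorem}\label{mainthm}
Let $A$ be a non-zero abelian variety over a number field $K$ and let $B$ be a finite abelian group. Then $\Sha(A/K(\mu_n))$ has a subgroup isomorphic to $B$ for almost all $n$.
\end{theorem}

For example, given an elliptic curve $E/K$ and an integer $m>1$, almost every field $K(\mu_n)$ carries a genus one curve of period $m$ with Jacobian $E$ that violates the Hasse principle.

We deduce Theorem \ref{mainthm} from a quantitative statement about one prime at a time.

\begin{theorem}\label{growth}
Let $A$ be a non-zero abelian variety over a number field $K$ and let $p$ be a prime. There is a $\kappa>0$, depending only on $p$ and $[K:\Q]\dim A$, such that for any fixed $h,r\ge1$ and almost all $n$, the group $\Sha(A/K(\mu_n))$ contains a copy of
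\[
(\Z/p^h\Z)^{\lfloor(\log n)^\kappa\rfloor}\qquad\text{or}\qquad(\Q_p/\Z_p)^r .
\]
If $A$ is an elliptic curve and $K=\Q$, then it contains the first of these groups for almost all $n$.
\end{theorem}

The second alternative never occurs if Tate--Shafarevich groups are finite.

The analytic input to Theorem \ref{growth} is a result about ideals in group rings. Let $G_n=(\Z/n\Z)^\times$ and write $G_n=\Delta_n\times P_n$, where $P_n$ is the Sylow $p$-subgroup. Fix a $\Qbar_p$-valued Dirichlet character $\psi$ whose order and conductor are prime to $p$, and let $\cO=\Z_p[\psi]$, which is unramified over $\Z_p$. When the conductor of $\psi$ divides $n$, we set
\[
\Lambda_n=\cO[P_n],\qquad [m]=\psi(m)\,\overline m\in\Lambda_n^\times ,
\]
where $\overline m$ is the projection to $P_n$ of $m\in G_n$. We write $\pi:\Lambda_N\to\Lambda_n$ for the natural map when $n\mid N$.

Let $n_0$ be a multiple of the conductor of $\psi$, let $\Sigma$ be a finite set of primes containing those that divide $pn_0$, and let $\cN$ be the set of positive integers with no prime factor in $\Sigma$. We call ideals $J_m\subset\Lambda_{n_0m}$, for $m\in\cN$, a \textbf{compatible system of degree $e$} if the following hold.
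\begin{enumerate}[(a)]
\item The image of $J_1$ under the augmentation $\Lambda_{n_0}\to\cO$ is non-zero.
\item For each prime $\ell\notin\Sigma$ there is a monic $f_\ell\in\Z_p[Z]$ of degree $e$ such that
\[
\pi(J_{m\ell^k})\supset J_m\cdot\big(f_\ell([\ell]),\,\ell-1\big)^e
\]
for all $k\ge1$ and all $m\in\cN$ prime to $\ell$.
\end{enumerate}

\begin{theorem}\label{idealthm}
Given $p$ and $e\ge1$, there are constants $t_0>p^e$ and $\delta>0$ with the following property. Suppose that the order of $\psi$ has a prime factor $t\ge t_0$, let $(J_m)$ be a compatible system of degree $e$, and let $\epsilon>0$. Then there is an integer $c\ge1$ such that, for every prime $q\notin\Sigma$ with $\psi(q)=1$, and for all $m\in\cN$ prime to $q$ outside a set of upper density at most $\epsilon$, there is a $\theta\in J_m$ whose square generates an ideal of order at least $p^{(\log m)^\delta}$ in
\[
\Lambda_{n_0m}/([q]-1,\,p^c).
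\]
\end{theorem}

The point is that $c$ depends on neither $m$ nor $q$. We apply this to Fitting ideals of Selmer groups, whose elements annihilate the Mordell--Weil group modulo torsion. That group is a lattice in a rational representation of $G_n$, so its annihilator is preserved by the power maps of $G_n$. The Euler factor at a suitable ramified prime $q$ is not preserved by them. This discrepancy forces the Selmer classes produced by $q$ to survive in $\Sha$, however large the rank may be.

As far as we know, it had not been proved even for elliptic curves over $\Q$ that $\Sha(E/\Q(\mu_n))$ is non-trivial for almost all $n$. Growth of $\Sha$ is known along cyclotomic towers at supersingular primes \cite{Ko} and in the presence of an isogeny \cite{DD}, but the levels of a tower have density zero. We use two techniques from earlier work. One is that of Klagsbrun and Lemke Oliver \cite{KLO}, who record the local terms at the ramified primes by an additive function and find its typical size by probabilistic number theory. The other is that of Kriz and Nordentoft \cite{KN}, who treat the groups $P_n$ as a horizontal Iwasawa tower along which non-vanishing can be propagated.

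\begin{remark}
The proof relies on the many prime factors of a typical integer. It does not decide whether $\Sha(A/K(\mu_n))$ is non-trivial for all large $n$, and it says nothing about prime $n$.
\end{remark}

\subsection{Layout}
Section \ref{bg} sets up the Selmer groups and their Fitting ideals. In Section \ref{local}, we study the effect of one ramified prime and show how an element of the Fitting ideal gives a lower bound for $\Sha$. Section \ref{typical} contains the proof of Theorem \ref{idealthm}. In Section \ref{pfofmain}, we construct suitable characters $\psi$ and prove Theorems \ref{growth} and \ref{mainthm}.

\section{Selmer Groups}\label{bg}

From now on $A$ is an abelian variety of dimension $g\ge1$ over $\Q$, with dual $A^\vee$. Other base fields are treated at the end by restriction of scalars. We write $\Q_n=\Q(\mu_n)$ when the subscript is a level, keeping $\Q_p$, $\Q_\lambda$ and $\Q_v$ for completions. We identify $\Gal(\Q_n/\Q)$ with $G_n$, so that a prime $\ell\nmid n$ is the arithmetic Frobenius at $\ell$. If $\ell\ne p$ is a prime of good reduction, $f_\ell$ denotes the characteristic polynomial of this Frobenius on $T_pA$.

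For a number field $F$ and $1\le j\le\infty$, the \textbf{Selmer group} $\Sel_{p^j}(A/F)$ consists of the classes in $H^1(F,A[p^j])$ that vanish in $H^1(F_v,A)$ for every place $v$. There is an exact sequence
\begin{equation}\label{kummer}
0\to A(F)/p^jA(F)\to\Sel_{p^j}(A/F)\to\Sha(A/F)[p^j]\to0,
\end{equation}
whose first term is to be read as $A(F)\otimes\Q_p/\Z_p$ when $j=\infty$.

In this section and the next, $\psi$ is as in the introduction, its order has a prime factor $t>p^{2g}$, and its conductor divides $n$. Let $e_\psi\in\Z_p[\Delta_n]$ be the sum of the idempotents of the conjugates of $\psi$ over $\Q_p$. The map $m\mapsto[m]$ identifies $e_\psi\Z_p[G_n]$ with $\Lambda_n$. For a $\Z_p[G_n]$-module $W$, we write $W^\psi$ for the direct summand $e_\psi W$.

\begin{lemma}\label{restriction}
We have $A(\Q_n)[p^\infty]^\psi=0$. If $n\mid N$ and $H=\Gal(\Q_N/\Q_n)$, then restriction gives an isomorphism
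\[
H^1(\Q_n,A[p^j])^\psi\simeq\big(H^1(\Q_N,A[p^j])^\psi\big)^H
\]
for $1\le j\le\infty$. The same holds for $A^\vee$ and $\psi^{-1}$.
\end{lemma}
\begin{proof}
The group $A(\Q_n)[p]^\psi$ has at most $p^{2g}$ elements and is a vector space over $\cO/p$, which has more than $t$ elements. It is therefore zero. As $G_N$ is abelian, we get $H^i(H,A(\Q_N)[p^j])^\psi=H^i(H,A(\Q_N)[p^j]^\psi)=0$ for all $i$, and the inflation-restriction sequence finishes the proof.
\end{proof}

It is convenient to weaken the local conditions so that they do not see unramified extensions. With $F=\Q_n$, let $S_n$ be the group of classes in $H^1(F,A[p^\infty])^\psi$ that vanish in $H^1(F_v^{\mathrm{ur}},A)$ for every finite place $v$. The groups $H^1(F_v^{\mathrm{ur}}/F_v,A(F_v^{\mathrm{ur}}))$ are finite, and are zero at places of good reduction \cite[I.3.8]{Mi}. So $S_n$ contains $\Sel_{p^\infty}(A/\Q_n)^\psi$ with finite index. We put
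\[
\cX_n=\Hom(S_n,\Q_p/\Z_p),\qquad \cF_n=\Fit_{\Lambda_n}(\cX_n),
\]
where $u\in\Lambda_n$ acts on the finitely generated module $\cX_n$ by $(u\phi)(s)=\phi(us)$.

We use three standard properties of Fitting ideals \cite[Appendix]{MW}. They commute with base change. If $W$ has $k$ generators, then $\Ann(W)^k\subset\Fit(W)\subset\Ann(W)$. If $W'\to W\to W''\to0$ is exact, then $\Fit(W)\supset\Fit(W')\Fit(W'')$.

For $a$ prime to $|G_n|$, let $\iota_a$ be the automorphism of $\Z_p[G_n]$ that raises each group element to the power $a$.

\begin{lemma}\label{adams}
The annihilator of $A(\Q_n)\otimes\Q_p$ in $\Z_p[G_n]$ contains $\cF_n$ and is stable under every $\iota_a$.
\end{lemma}
\begin{proof}
The ideal $\cF_n\subset e_\psi\Z_p[G_n]$ kills $S_n$, which contains $(A(\Q_n)\otimes\Q_p/\Z_p)^\psi$. This gives the first claim. An element $u$ lies in the annihilator exactly when $\chi(u)=0$ for every character $\chi$ occurring in $A(\Q_n)\otimes\Qbar_p$. This representation is defined over $\Q$, so the set of such characters is stable under $\chi\mapsto\chi^a$. Finally, $\chi(\iota_au)=\chi^a(u)$.
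\end{proof}

We also need global duality in the following form.

\begin{theorem}[Poitou--Tate]\label{PT}
Let $F=\Q_n$, let $j<\infty$, and let $q\ne p$ be a prime of good reduction. Let $\Sel^q_{p^j}(A/F)$ be the Selmer group with no condition at the places above $q$. There is an exact sequence of $G_n$-modules
\[
\Sel^q_{p^j}(A/F)\to\bigoplus_{v\mid q}\frac{H^1(F_v,A[p^j])}{H^1_{\mathrm{ur}}(F_v,A[p^j])}\to\Hom\big(\Sel_{p^j}(A^\vee/F),\Q/\Z\big),
\]
where the last term has the contragredient action.
\end{theorem}
\begin{proof}
The local conditions for $A$ and $A^\vee$ are orthogonal complements \cite[I.3.4]{Mi}, and above $q$ they are the unramified conditions. Now apply \cite[Theorem 2.3.4]{MR1}.
\end{proof}

\section{Local Conditions at Ramified Places}\label{local}

Let $\ell\nmid np$ be a prime of good reduction, let $N=n\ell^k$ with $k\ge1$, and let $H=\Gal(\Q_N/\Q_n)$. Each place $v\mid\ell$ of $F=\Q_n$ is totally ramified in $\Q_N$, and the Sylow $p$-subgroup of $H$ is cyclic of order $p^{\ord_p(\ell-1)}$. Writing $k_v$ for the residue field, set
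\[
Y_\ell=\bigoplus_{v\mid\ell}A(k_v)[p^\infty].
\]
This $G_n$-module is induced from one summand, on which $\ell\in G_n$ acts as Frobenius.

The group $A(F_v^{\mathrm{ur}})$ is $p$-divisible, so at $v\mid\ell$ both of our local conditions say that the class is unramified. Suppose that a class in $H^1(F_v,A[p^j])$ becomes unramified over $\Q_N$. Its restriction to inertia is then a homomorphism factoring through $H$. Conjugation acts trivially on $H$, so the values lie in $A(k_v)[p^\infty]$. Evaluating at a fixed generator of the Sylow $p$-subgroup of $H$, for all $v\mid\ell$, gives a $G_n$-equivariant map $\partial$ from such classes to $Y_\ell[\ell-1]$. Its kernel consists of the unramified classes. If $p^j\mid\ell-1$, then every class becomes unramified over $\Q_N$, and $\partial$ induces an isomorphism
\begin{equation}\label{singular}
\bigoplus_{v\mid\ell}H^1(F_v,A[p^j])/H^1_{\mathrm{ur}}(F_v,A[p^j])\simeq Y_\ell[p^j].
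\end{equation}

Our first use of $\partial$ is a tame version of Mazur's control theorem \cite{Maz}.

\begin{proposition}\label{control}
We have $\pi(\cF_N)\supset\cF_n\cdot(f_\ell([\ell]),\,\ell-1)^{2g}$.
\end{proposition}
\begin{proof}
By Lemma \ref{restriction}, we may regard $S_N^H$ as a subgroup of $H^1(\Q_n,A[p^\infty])^\psi$ containing $S_n$. Away from $\ell$ the two groups have the same local conditions, since $\Q_N/\Q_n$ is unramified there. So $S_n$ is the kernel of $\partial:S_N^H\to Y_\ell[\ell-1]^\psi$. Dualizing gives an exact sequence
\[
W\to\cX_N\otimes_{\Lambda_N}\Lambda_n\to\cX_n\to0,
\]
where $W$ is the dual of $Y_\ell[\ell-1]^\psi$. The $\Lambda_n$-module $W$ can be generated by $2g$ elements and is killed by $f_\ell([\ell])$ and $\ell-1$. The result follows from the properties of Fitting ideals.
\end{proof}

For a finite abelian $p$-group $C$, let $r_h(C)$ be the least number of generators of $p^hC$. This is the largest $r$ such that $(\Z/p^{h+1}\Z)^r$ embeds in $C$, and it does not increase on passing to a subquotient. For any subgroup $C'$, we have
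\begin{equation}\label{weyl}
r_{2h}(C)\le r_h(C')+r_h(C/C').
\end{equation}
Indeed, $p^hC\subset C'+C_1$ for a subgroup $C_1$ with $r_h(C/C')$ generators, and then $p^{2h}C\subset p^hC'+C_1$.

\begin{proposition}\label{separate}
Let $q\nmid np$ be a prime of good reduction with $q\equiv1\pmod{p^j}$, let $N=nq^k$ with $k\ge1$, and let $Y=Y_q[p^j]^\psi$. If $u\in\Z_p[G_N]$ kills $A(\Q_N)\otimes\Q_p$, then
\[
r_h\big(\Sha(A\times A^\vee/\Q_N)[p^j]\big)\ge r_{2h}(u^2Y)\qquad\text{for all }h\ge0.
\]
\end{proposition}
\begin{proof}
Let $W=\Sel^q_{p^j}(A/\Q_n)^\psi$ and $W'=\Sel_{p^j}(A^\vee/\Q_n)^{\psi^{-1}}$. Every class in $W$ becomes unramified above $q$ over $\Q_N$, so Lemma \ref{restriction} embeds $W$ in $\Sel_{p^j}(A/\Q_N)^\psi$. By the same lemma $(A(\Q_N)\otimes\Z_p)^\psi$ is torsion-free, so $u$ kills it. It follows from \eqref{kummer} that $uW$ is a subquotient of $\Sha(A/\Q_N)[p^j]$.

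Let $u^*=\iota_{-1}u$. By Lemma \ref{adams}, $u^*$ kills $A(\Q_N)\otimes\Q_p\simeq A^\vee(\Q_N)\otimes\Q_p$. The same argument shows that $u^*W'$ is a subquotient of $\Sha(A^\vee/\Q_N)[p^j]$.

Let $Y'=\partial(W)\subset Y$. By Theorem \ref{PT} and \eqref{singular}, $Y/Y'$ embeds in the dual of $W'$, on which $u$ acts as the transpose of $u^*$. So $u(Y/Y')$ embeds in the dual of $u^*W'$. Now take $C=u^2Y$ and $C'=u(uY\cap Y')$. The group $C'$ lies in $uY'$, which is a quotient of $uW$. The group $C/C'$ is a quotient of $uY/(uY\cap Y')\simeq u(Y/Y')$. We conclude by \eqref{weyl}.
\end{proof}

The Euler factor $f_q([q])$ kills $Y$, so the multiples of it supplied by Proposition \ref{control} give nothing in Proposition \ref{separate}. We will choose $q$ so that $f_q([q]^{1+p})$ is far from killing $Y$.

\begin{lemma}\label{sigma}
For each $c\ge1$ there is a $\sigma\in\Gal(\Qbar/\Q^{\mathrm{ab}})$, acting trivially on $A[p^c]$, such that $f_\sigma(\sigma^{1+p})$ is not nilpotent on $T_pA$. Here $f_\sigma$ is the characteristic polynomial of $\sigma$ on $T_pA$.
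\end{lemma}
\begin{proof}
Let $\sigma$ fix $\Q^{\mathrm{ab}}(A[p^{c+1}])$. If $f_\sigma(\sigma^{1+p})$ is nilpotent, then $\alpha\mapsto\alpha^{1+p}$ maps the set of eigenvalues of $\sigma$ to itself, so these are roots of unity. They are congruent to $1$ modulo $p^2$, and hence equal to $1$. If this held for all such $\sigma$, Kolchin's theorem would give a common non-zero fixed vector in $T_pA$. That contradicts Ribet's theorem that $A(F\Q^{\mathrm{ab}})$ has finite torsion subgroup for every number field $F$ \cite{Ri}.
\end{proof}

Given $c$, fix such a $\sigma$, and let $s$ be the largest integer with $f_\sigma(\sigma^{1+p})^{4g}\,T_pA\subset p^sT_pA$.

\begin{proposition}\label{key}
Let $h\ge0$ and $j=2h+s+c$. Let $q\nmid np$ be a prime of good reduction such that
\begin{enumerate}[(i)]
\item $\psi(q)=1$ and $q\equiv1\pmod{p^j}$,
\item some Frobenius element at $q$ acts on $A[p^j]$ as $\sigma$, and
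\item the order of $q$ in $G_n$ is divisible by $p^j$.
\end{enumerate}
Suppose that $\theta\in\cF_n$ and that $\theta^2$ generates an ideal of order at least $p^R$ in $\overline\Lambda=\Lambda_n/([q]-1,p^c)$. Then for $N=nq^k$ with $k\ge1$,
\[
r_h\big(\Sha(A\times A^\vee/\Q_N)[p^j]\big)\ge R/c .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{control}, some $\tilde\theta\in\cF_N$ has $\pi(\tilde\theta)=\theta f_q([q])^{2g}$. Choose $a$ congruent to $1+p$ modulo $|P_N|$ and to $1$ modulo $|\Delta_N|$, and put $u=\iota_a\tilde\theta$. By Lemma \ref{adams}, $u$ kills $A(\Q_N)\otimes\Q_p$. Since $\psi(q)=1$, we have
\[
\pi(u)=\theta_1\,f_q([q]^{1+p})^{2g},\qquad\text{where }\theta_1=\iota_a\theta .
\]
The map $\iota_a$ induces an automorphism of $\overline\Lambda$, so $\theta_1^2\overline\Lambda$ also has order at least $p^R$.

Let $T=T_pA$. As $\sigma\equiv1\pmod p$, the element $\sigma^{p^j}$ is trivial on $A[p^j]$. By (ii) and (iii), there is therefore a place $v\mid q$ with $A(k_v)[p^j]\simeq T/p^jT$, where $q$ acts as $\sigma$. Thus
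\[
Y=Y_q[p^j]^\psi\simeq\Lambda_n\otimes_{\Z_p[\langle q\rangle]}T/p^jT .
\]
This is free over $\Z/p^j\Z$, being a summand of $Y_q[p^j]$. Since $\sigma$ is trivial on $T/p^cT$, we also have $Y/p^cY\simeq\overline\Lambda\otimes_{\Z_p}T$.

Choose $x\in T$ with $f_\sigma(\sigma^{1+p})^{4g}x=p^sx'$ and $x'\notin pT$. Since $f_q\equiv f_\sigma\pmod{p^j}$,
\[
u^2(1\otimes x)=p^s(\theta_1^2\otimes x').
\]
Let $Y_1$ be the $\Lambda_n$-submodule of $Y$ generated by $\theta_1^2\otimes x'$. Its image in $Y/p^cY$ is isomorphic to $\theta_1^2\overline\Lambda$, and so needs at least $R/c$ generators as a group. By freeness, that image is isomorphic to $p^{j-c}Y_1=p^{2h+s}Y_1$, which lies in $p^{2h}u^2Y$. Hence $r_{2h}(u^2Y)\ge R/c$, and Proposition \ref{separate} applies.
\end{proof}

\section{Compatible Systems at a Typical Level}\label{typical}

Proposition \ref{key} reduces our problem to finding elements of $\cF_n$ whose squares survive modulo $[q]-1$ and a bounded power of $p$. The difficulty is that a typical level contributes on the order of $\log\log n$ Euler factors that are not units. We will add the prime factors of the level in increasing order. Each Euler factor uses up a bounded amount of room in the group ring, while each prime congruent to $1$ modulo a fixed power of $p$ creates more room. If $t$ is large, the second effect dominates.

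Keep the notation of Theorem \ref{idealthm}. Let $E=2e^2$, fix a power $M$ of $p$ with $M>2E$, and set
\[
t_0=\max(p^e+1,\,96eM),\qquad\delta=\frac{\log2}{10M}.
\]
For $c\ge1$ and $d\ge0$, let $R_d$ be the group ring of $(\Z/M\Z)^d$ over $\cO/p^c$. Write $1+T_1,\dots,1+T_d$ for the standard generators of the group, so that the monomials $T^{\mathbf a}$ with $0\le a_i<M$ form a basis of $R_d$. Give $p^iT^{\mathbf a}$ the weight $Mi+\sum a_k$. Define the \textbf{weight} $w(\xi)$ of $\xi\in R_d$ to be the least weight of a non-zero term of $\xi$, with $w(0)=\infty$. The relation $(1+T_i)^M=1$ expresses $T_i^M$ by terms of weight greater than $M$. So $w$ defines a multiplicative filtration, with graded ring
\[
\gr R_d=(\cO/p)[\varpi,T_1,\dots,T_d]/(\varpi^c,T_1^M,\dots,T_d^M),
\]
where $\varpi$ is the class of $p$.

\begin{lemma}\label{room}
Let $\xi\in R_d$ be non-zero.
\begin{enumerate}[(i)]
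\item There is a subspace $U\subset\F_p^d$ of dimension at most $2w(\xi)/M$ such that $w(\xi f(\gamma))\le w(\xi)+E$ whenever $\gamma\in(\Z/M\Z)^d$ does not reduce into $U$ modulo $p$, and $f\in\cO[Z]$ has degree at most $E$ and unit leading coefficient.
\item The ideal $\xi R_d$ has length at least $2^{d-2w(\xi)/M}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Xi\in\gr R_d$ be the leading form of $\xi$. For $\gamma\in\F_p^d$ put $T_\gamma=\sum\gamma_iT_i$, and let $U$ be the span of those $\gamma$ with $T_\gamma^E\Xi=0$. Since $M$ is a power of $p$, linear changes of variables preserve the ideal $(T_1^M,\dots,T_d^M)$. After such a change, $T_i^E\Xi=0$ for $i\le\dim U$. Every monomial of $\Xi$ is then divisible by $T_i^{M-E}$ for each of these $i$. Hence $w(\xi)\ge(M-E)\dim U\ge\frac M2\dim U$.

Write $f=\sum c_i(Z-1)^i$ and let $i_0\le E$ be the least index for which $c_{i_0}$ is a unit. As $p$ has weight greater than $E$, we have $f(\gamma)\equiv c_{i_0}T_\gamma^{i_0}$ modulo terms of weight greater than $i_0$. If $\gamma$ does not reduce into $U$, then $T_\gamma^{i_0}\Xi\ne0$, so $w(\xi f(\gamma))=w(\xi)+i_0$. This proves (i).

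For (ii), let $\varpi^iT^{\mathbf a}$ be the lexicographically largest monomial of $\Xi$. At most $2w(\xi)/M$ of its exponents $a_k$ equal $M-1$. Multiplying $\Xi$ by the squarefree monomials in the other variables $T_k$ gives elements with distinct largest monomials. These are linearly independent leading forms of elements of $\xi R_d$.
\end{proof}

Let $\psi_1$ be a power of $\psi$ of order $t$. We measure the two competing effects by the additive functions
\[
a(m)=\sum_{\substack{\ell\mid m,\ \ell\notin\Sigma\\ \psi_1(\ell)=1}}\ord_p(\ell-1),\qquad
b(m)=\sum_{\substack{\ell\mid m,\ \ell\notin\Sigma\\ \ell\equiv1\ (\mathrm{mod}\ M)}}1,
\]
and we write $a(m,z)$ and $b(m,z)$ for the sums restricted to $\ell\le z$. For a prime $\ell\notin\Sigma$,
\begin{equation}\label{silent}
a(\ell)=0\quad\Longrightarrow\quad(f_\ell([\ell]),\,\ell-1)\text{ is the unit ideal.}
\end{equation}
This is clear if $p\nmid\ell-1$. Otherwise $\psi_1(\ell)\ne1$, so $\psi(\ell)$ has order at least $t>p^e$ in $\cO/p$. It is then not a root of $f_\ell$ modulo $p$, and $f_\ell([\ell])$ is a unit in the local ring $\Lambda_n$.

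Given $X\ge y$, call $m\le X$ \textbf{typical} if it is not divisible by the square of a prime greater than $y$, and
\[
a(m,z)\le\frac3t\log\log z,\qquad b(m,z)\ge\frac1M\log\log z
\]
whenever $\exp(\sqrt{\log y})\le z\le X$.

\begin{lemma}\label{normal}
If $y$ is large enough, then for all $X\ge y$ at most $\epsilon X/2$ integers $m\le X$ are not typical.
\end{lemma}
\begin{proof}
The first condition fails for $O(X/y)$ integers. By the Brun--Titchmarsh inequality, the sum of $1/\ell$ over primes $\ell\le z$ with $\ell\equiv1\pmod{p^i}$ is $O(p^{-i}\log\log z)$, uniformly in $i$. The conductor of $\psi_1$ is prime to $p$, so Dirichlet's theorem and dominated convergence give
\[
\sum_{\ell\le z}\frac{a(\ell)}{\ell}\sim\frac{p}{t(p-1)^2}\log\log z,\qquad
\sum_{\ell\le z}\frac{b(\ell)}{\ell}\sim\frac{1}{\varphi(M)}\log\log z .
\]
The corresponding sums of $a(\ell)^2/\ell$ and $b(\ell)^2/\ell$ are $O(\log\log z)$. Note that $p/(p-1)^2<3$ and $\varphi(M)<M$.

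Fix a small $\eta>0$. For any one large $z\le X$, the Tur\'an--Kubilius inequality \cite[III.3]{Te} shows that $a(m,z)$ and $b(m,z)$ lie within $\eta\log\log z$ of these main terms for all but $O_\eta(X/\log\log z)$ integers $m\le X$. Apply this at $z=X$ and at the points $z\le X$ with $\log\log z=i^2$, where $i\ge\lfloor(\frac12\log\log y)^{1/2}\rfloor$ is an integer. The total proportion of exceptions tends to $0$ as $y\to\infty$. The ratio of consecutive values of $\log\log z$ tends to $1$, so monotonicity in $z$ gives the required inequalities at all intermediate points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idealthm}]
Choose $v_0$ such that $p^{v_0}$ is the augmentation of an element of $J_1$. By induction, condition (b) and \eqref{silent} show that $p^{v_0+ea(m)}$ is the augmentation of an element of $J_m$. Let $y$ be large, in a way that will not depend on $q$, and set
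\[
c=1+2v_0+2e\sum_{\ell\le y}a(\ell).
\]

Fix $q$. All integers $m$ below lie in $\cN$ and are prime to $q$. For each pair of distinct primes $\ell,\ell'\equiv1\pmod M$ other than $q$, fix a surjection $(\Z/\ell\ell'\Z)^\times\to\Z/M\Z$ that kills $q$. One exists because any quotient of $(\Z/M\Z)^2$ by a cyclic subgroup surjects onto $\Z/M\Z$. Given $m$, list the primes counted by $b(m)$ in increasing order and group them into $d(m)=\lfloor b(m)/2\rfloor$ consecutive pairs, starting from the smallest. Our choices give a surjection $P_{n_0m}\to(\Z/M\Z)^{d(m)}$, and hence a surjection of $\cO$-algebras
\[
\rho_m:\Lambda_{n_0m}\to R_{d(m)}
\]
that kills $[q]-1$ and $p^c$. Call $m$ \textbf{good} if there is a $\theta_m\in J_m$ with
\begin{equation}\label{good}
w\big(\rho_m(\theta_m)^2\big)\le2M\big(v_0+ea(m)\big).
\end{equation}
For each good $m$, fix such a $\theta_m$, and let $U_m$ be the subspace that Lemma \ref{room} attaches to $\rho_m(\theta_m)^2$. Then $\dim U_m\le4v_0+4ea(m)$.

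If $m$ has no prime factor greater than $y$, then $m$ is good. Indeed, we may take $\theta_m$ with augmentation $p^{v_0+ea(m)}$. The constant term of $\rho_m(\theta_m)^2$ is then $p^{2v_0+2ea(m)}$, which is non-zero modulo $p^c$.

Next suppose that $m_1$ is good and that $\ell\notin\Sigma\cup\{q\}$ is a prime exceeding every prime factor of $m_1$. Let $\gamma_\ell$ be the image of $\ell$ in $(\Z/M\Z)^{d(m_1)}$. We claim that
\begin{equation}\label{step}
m_1\ell\text{ is good unless }\gamma_\ell\text{ reduces into }U_{m_1}.
\end{equation}
The map $\rho_{m_1}\circ\pi$ is obtained from $\rho_{m_1\ell}$ by setting the new variable, if there is one, equal to zero. Hence $w(\rho_{m_1\ell}(\theta)^2)\le w(\rho_{m_1}(\pi\theta)^2)$ for every $\theta$. If $a(\ell)=0$, then \eqref{silent} lets us choose $\theta\in J_{m_1\ell}$ with $\pi\theta=\theta_{m_1}$, and $m_1\ell$ is good. Otherwise choose $\theta\in J_{m_1\ell}$ with $\pi\theta=\theta_{m_1}f_\ell([\ell])^e$. Lemma \ref{room}(i), applied to $f(Z)=f_\ell(\psi(\ell)Z)^{2e}$, shows that the left side of \eqref{good} grows by at most $E$. The right side grows by at least $2Me\ge E$. This proves \eqref{step}.

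We now count the typical $m\le X$ that are not good. Adding the prime factors of $m$ above $y$ one at a time, we can write $m=m_1\ell m_2$, where $\ell>y$ is prime, the prime factors of $m_1$ are less than $\ell$, those of $m_2$ are greater than $\ell$, and $m_1$ is good while $m_1\ell$ is not. There is a $z=y^{2^i}$, with $i\ge0$, such that $z<\ell\le z^2$. Put $L=\log\log z$ and $d'=\lfloor L/4M\rfloor$.

Since $m$ is typical, $a(m_1)\le3(L+1)/t$, and the first $d'$ pairs of primes attached to $m_1$ exist and lie below $\exp(\sqrt{\log z})$. For large $y$, their product $Q$ is at most $z^{1/2}$. Using $t\ge96eM$, we also have
\begin{equation}\label{surplus}
d'-\big(4v_0+4ea(m_1)\big)\ge\Big\lfloor\frac{L}{4M}\Big\rfloor-4v_0-\frac{L+1}{8M}\ge\frac{L}{10M}
\end{equation}
for large $y$. The first $d'$ coordinates of $\gamma_\ell$ modulo $p$ are the image of $\ell$ under a surjection $(\Z/Q\Z)^\times\to\F_p^{d'}$. By \eqref{step} and \eqref{surplus}, $\ell$ lies in a subgroup of $(\Z/Q\Z)^\times$, determined by $m_1$ and $z$, of index at least $p^{L/10M}\ge(\log z)^\delta$.

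By Brun--Titchmarsh, the number of primes up to $x$ in that subgroup is
\begin{equation}\label{BT}
\ll\frac{x}{(\log z)^\delta\log x}\qquad\text{for all }x\ge z.
\end{equation}
In particular, the sum of $1/\ell$ over those in $(z,z^2]$ is $O((\log z)^{-\delta})$. If $m_2>1$, then $X/m_1\ell>z$, and the standard upper bound sieve leaves $O(X/(m_1\ell\log z))$ choices for $m_2$. If $m_2=1$, we apply \eqref{BT} with $x=X/m_1$. Altogether, the number of $m$ with given $z$ and $m_1$ is
\[
\ll\frac{X}{m_1(\log z)^{1+\delta}},
\]
with an absolute implied constant. The sum of $1/m_1$ over integers with no prime factor above $z^2$ is $O(\log z)$. Summing also over $z=y^{2^i}$, we find that $O_\delta(X(\log y)^{-\delta})$ typical integers are not good. This is at most $\epsilon X/2$ for large $y$.

By Lemma \ref{normal}, all but $\epsilon X$ of our integers $m\le X$ are therefore typical and good. For these, the computation in \eqref{surplus} with $L=\log\log X$ gives $d(m)-(4v_0+4ea(m))\ge L/10M$. By Lemma \ref{room}(ii), $\rho_m(\theta_m)^2$ generates an ideal of length at least $(\log X)^\delta$. As $R_{d(m)}$ is a quotient of $\Lambda_{n_0m}/([q]-1,p^c)$, the theorem follows.
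\end{proof}

\section{Proof of the Main Theorems}\label{pfofmain}

By Proposition \ref{control}, the Fitting ideals satisfy condition (b) in the definition of a compatible system. For condition (a), we need characters $\psi$ that do not occur in the Mordell--Weil group. We need enough of them that almost every $n$ is divisible by one of their conductors.

The next result is a variant of the diophantine stability theorem of Mazur and Rubin \cite{MR2}, which treats simple abelian varieties whose endomorphisms are all defined over the base field. The obstruction in its proof is a form of the Mazur--Tate pairing \cite{MT}, and we compute it with cochains in the manner of Smith \cite{Sm}.

\begin{proposition}\label{twist}
Let $\psi_1$ be a Dirichlet character of odd prime order $t$ whose conductor $\ell_1$ is a prime of good reduction. There are a prime $\lambda\nmid pt$ and a set of primes $\ell_2\equiv1\pmod\lambda$ of positive density such that, if $\chi$ has order $\lambda$ and conductor $\ell_2$, then $\psi_1\chi$ does not occur in $A(\Q^{\mathrm{ab}})\otimes\Qbar$.
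\end{proposition}
\begin{proof}
By theorems of Faltings and Zarhin \cite[\S5.4]{Za}, for all large primes $\lambda$ the $G_\Q$-module $A[\lambda]$ is semisimple, with endomorphism ring $D=\End(A)\otimes\F_\lambda$. Fix such a $\lambda\equiv1\pmod t$ with $\lambda\nmid p\ell_1$. The characters occurring in $A(\Q^{\mathrm{ab}})\otimes\Qbar$ form a Galois-stable set, so we may view $\psi_1$ as taking values in $\Z_\lambda^\times$. Let $K_1$ be the field it cuts out, and set
\begin{gather*}
V=A[\lambda]\otimes\psi_1^{-1},\qquad V^*=\Hom(V,\mu_\lambda)=A^\vee[\lambda]\otimes\psi_1,\\
S=\Sel_\lambda(A/K_1)^{\psi_1}\subset H^1(\Q,V),\qquad S^*=\Sel_\lambda(A^\vee/K_1)^{\psi_1^{-1}}\subset H^1(\Q,V^*).
\end{gather*}
The group $S$ is cut out by the Kummer images $L_v\subset H^1(\Q_v,V)$, and $S^*$ by their orthogonal complements. The semisimple algebra $D$ acts on the left on $V$ and $S$, and on the right on $V^*$ and $S^*$.

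Choose $\tau$ in an inertia group at $\ell_1$ with $\psi_1(\tau)\ne1$. It fixes $\mu_\lambda$, and as $t$ is odd it acts on $V$ and $V^*$ by two distinct scalars, both different from $1$. Each class in $S$ or $S^*$ thus has a unique cocycle vanishing at $\tau$, and we always use that cocycle. We write $\mu_\lambda$ additively.

\medskip\noindent\emph{Step 1: there is a perfect pairing $\beta:S\times S^*\to\mu_\lambda$ with $\beta(dx,y)=\beta(x,yd)$ for all $d\in D$.}
It suffices to show that $\dim\mathbf eS=\dim S^*\mathbf e$ for each central idempotent $\mathbf e\in D$. Since $V$ and $V^*$ have no invariants, the Greenberg--Wiles formula \cite[8.7.9]{NSW} reads
\[
\dim\mathbf eS-\dim S^*\mathbf e=\sum_v\big(\dim\mathbf eL_v-\dim H^0(\Q_v,\mathbf eV)\big).
\]
Lift $\mathbf e$ to an idempotent of $\End(A)\otimes\Z_\lambda$. At a finite place $v$, the summand is the $\Z_\lambda$-rank of the part of the pro-$\lambda$ completion of $A(K_1\otimes\Q_v)$ cut out by $\mathbf e$ and $\psi_1$. This is $0$ for $v\ne\lambda$, and is $\dim\mathbf e(\Lie A\otimes\Q_\lambda)$ for $v=\lambda$. As $\psi_1$ is even, the summand at infinity is $-\dim\mathbf e(H_1(A(\C),\Q)^+\otimes\Q_\lambda)$. The $\End(A)$-modules $\Lie A$ and $H_1(A(\C),\Q)^+$ become isomorphic over $\R$, so they have the same trace function. The sum is therefore zero.

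\medskip\noindent\emph{Step 2: the choice of $\ell_2$.}
Let $F=K_1(A[\lambda],\mu_\lambda)$. Evaluation of cocycles gives a homomorphism
\[
\Phi:G_F\to\Hom_D(S,V)\times\Hom_D(S^*,V^*),
\]
and we claim that it is onto. Its image is a $G_\Q$-submodule, and $\tau$ acts on the two factors by distinct scalars, so the image is the product of its two projections. The evaluation map $S\to\Hom_{G_\Q}(\Hom_D(S,V),V)$ is bijective, because this holds with $D$ in place of $S$ and $S$ is projective. Also, $\Hom_D(S,V)$ is a summand of a power of the semisimple module $V$. If the first projection were proper, some non-zero $x\in S$ would therefore vanish on $G_F$. But $H^1(F/\Q,V)=0$, since $\tau$ is central in $\Gal(F/\Q)$ and $\tau-1$ is invertible on $V$. The same argument applies to the second projection, which proves the claim.

We can write $\beta(x,y)=\sum_i\langle\phi_i(x),\phi_i'(y)\rangle$ with $\phi_i\in\Hom_D(S,V)$ and $\phi_i'\in\Hom_D(S^*,V^*)$. Indeed, every $D$-balanced pairing has this form. By projectivity it is enough to check this for $S=S^*=D$, where it holds because $D$ acts faithfully on $V$. Choose $\rho_i,\rho_i'\in G_F$ with $\Phi(\rho_i)=(\phi_i,0)$ and $\Phi(\rho_i')=(0,\phi_i')$, and let $\rho$ be the product of the commutators $\rho_i\rho_i'\rho_i^{-1}\rho_i'^{-1}$. Every $x\in S$ and $y\in S^*$ vanishes at $\rho$.

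Let $\Omega$ consist of $\infty$, $\lambda$, $\ell_1$ and the primes of bad reduction, and let $G_\Omega$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Omega$. For $x\in S$ and $y\in S^*$, the class $x\cup y\in H^2(G_\Omega,\mu_\lambda)$ is locally trivial. It is then trivial, since $\Q$ has class number one. Choose a cochain $\eta=\eta_{x,y}$ on $G_\Omega$ with $d\eta=x\cup y$, that is,
\begin{equation}\label{cochain}
\eta(\gamma\gamma')=\eta(\gamma)+\gamma\eta(\gamma')-\langle x(\gamma),\gamma y(\gamma')\rangle .
\end{equation}
Comparing $\eta(\rho_i\rho_i')$ with $\eta(\rho_i'\rho_i)$ gives $\eta(\rho)=-\beta(x,y)$.

Let $F'/\Q$ be a finite Galois extension, unramified outside $\Omega$, that contains $F$ and the $\lambda$-th roots of the primes in $\Omega$, and through whose group all the $x$, $y$ and $\eta_{x,y}$ factor. Replace $\tau$ by a power $\tau^{\lambda^i}$ whose order in $\Gal(F'/\Q)$ is prime to $\lambda$. Its earlier properties are unchanged. By \eqref{cochain}, $\eta$ is a homomorphism on $\langle\tau\rangle$, so $\eta(\tau)=0$. Hence
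\begin{equation}\label{frob}
x(\tau\rho)=0,\qquad y(\tau\rho)=0,\qquad\eta_{x,y}(\tau\rho)=-\beta(x,y).
\end{equation}
Both $\tau$ and $\rho$ fix $\mu_\lambda$ and the $\lambda$-th roots of the primes in $\Omega$.

We take for $\ell_2$ any prime outside $\Omega$ with Frobenius $\tau\rho$ in $F'$. These have positive density by the Chebotarev density theorem. Then $\ell_2\equiv1\pmod\lambda$, and all places in $\Omega$ split in the field $K_2$ cut out by $\chi$. Moreover $V$ has trivial local cohomology at $\ell_2$, since Frobenius has no fixed vector in $V$ or $V^*$.

\medskip\noindent\emph{Step 3: the group $C=\Gal(K_2/\Q)$ acts trivially on $\Sel_\lambda(A/K_1K_2)^{\psi_1}$.}
Write $\F_\lambda[C]=\F_\lambda[T]/(T^\lambda)$. By Shapiro's lemma, this Selmer group lies in $H^1(\Q,V\otimes\F_\lambda[C])$, with local condition $L_v\otimes\F_\lambda[C]$ at each $v\in\Omega$. If $C$ acts non-trivially, it contains a class $\xi$ with $T\xi\ne0$ and $T^2\xi=0$.

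No subquotient of $V\otimes\F_\lambda[C]$ has a non-zero invariant, so $\xi$ comes from the submodule killed by $T^2$. This submodule is $V\oplus\varepsilon V$, where $\varepsilon^2=0$ and $\gamma\in G_\Q$ acts by $(1+\varepsilon\chi_0(\gamma))\gamma$ for an isomorphism $\chi_0:C\to\F_\lambda$. So $\xi$ is represented by a cocycle $x+\varepsilon z$, unramified outside $\Omega\cup\{\ell_2\}$, with
\[
dx=0,\qquad dz=-\chi_0\cup x .
\]
For $v\in\Omega$, the restrictions $x_v$ and $z_v$ are cocycles with classes in $L_v$. The class of $x$ is trivial at $\ell_2$, so it lies in $S$, and it is non-zero because $T\xi\ne0$. After changing $x+\varepsilon z$ by a coboundary, $x$ is our chosen cocycle.

For $y\in S^*$, the cochain $\omega=z\cup y-\chi_0\cup\eta_{x,y}$ is a $2$-cocycle with values in $\mu_\lambda$, unramified outside $\Omega\cup\{\ell_2\}$. At $v\in\Omega$ it equals $z_v\cup y_v$, which is trivial. By the reciprocity law for the Brauer group, $\omega$ is also trivial at $\ell_2$. By \eqref{frob}, $x$ and $y$ vanish on a decomposition group at $\ell_2$. There $\eta_{x,y}$ is an unramified homomorphism taking Frobenius to $-\beta(x,y)$, and $\omega=-\chi_0\cup\eta_{x,y}$. Since $\chi_0$ is ramified at $\ell_2$, local duality forces $\beta(x,y)=0$. This holds for every $y\in S^*$, contradicting Step 1.

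\medskip
Let $W$ be the torsion-free quotient of $(A(K_1K_2)\otimes\Z_\lambda)^{\psi_1}$. By Step 3, $C$ acts trivially on $W/\lambda W$. As $\lambda$ is odd, Minkowski's lemma shows that $C$ acts trivially on $W$. So $\psi_1\chi$ does not occur.
\end{proof}

We next combine the results of Sections \ref{local} and \ref{typical}. Let $t_0$ and $\delta$ be given by Theorem \ref{idealthm} with $e=2g$. Let $\psi$ be a character as in that theorem, with conductor $f$, and let $\Sigma$ consist of the primes dividing $pf$ and the primes of bad reduction.

\begin{proposition}\label{density}
Let $n_0$ be a multiple of $f$ with all its prime factors in $\Sigma$, and suppose that $\psi$ does not occur in $\cX_{n_0}\otimes\Qbar_p$. Then for each $h\ge0$, the group $\Sha(A\times A^\vee/\Q_n)$ contains $(\Z/p^{h+1}\Z)^{\lfloor(\log n)^{\delta/2}\rfloor}$ for all $n\in n_0\cN$ outside a set of density zero.
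\end{proposition}
\begin{proof}
The base change of $\cX_{n_0}$ along the augmentation is finite, so its Fitting ideal is non-zero. With Proposition \ref{control}, this shows that the ideals $J_m=\cF_{n_0m}$ form a compatible system of degree $2g$. Let $\cE$ be the set of $m\in\cN$ such that the conclusion fails for $n=n_0m$.

Fix $0<\epsilon<1$. Take $c$ from Theorem \ref{idealthm}, and then $\sigma$, $s$ and $j$ as in Proposition \ref{key}. Let $\cQ$ be the set of primes $q\notin\Sigma$ whose Frobenius class in $\Q(A[p^j],\mu_{fp^j})$ contains $\sigma$. It has positive density, and its members satisfy (i) and (ii) of Proposition \ref{key} because $\sigma$ fixes $\Q^{\mathrm{ab}}$.

Let $q\in\cQ$. The primes $q'\equiv1\pmod{p^j}$ modulo which $q$ is not a $p$-th power have positive density, and the order of $q$ modulo such a prime is divisible by $p^j$. So (iii) holds at level $n_0m$ for all $m\in\cN$ prime to $q$ outside a set of density zero. By Theorem \ref{idealthm} and Proposition \ref{key}, for all $m\in\cN$ prime to $q$ outside a set of upper density at most $\epsilon$, we have
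\[
r_h\big(\Sha(A\times A^\vee/\Q_{n_0mq^k})[p^j]\big)\ge(\log m)^\delta/c\qquad\text{for all }k\ge1.
\]
The elements of $\cE$ exactly divisible by $q^k$ therefore have upper density at most $\epsilon q^{-k}$. The multiples of $q^k$ have density tending to $0$ with $k$, so the elements of $\cE$ divisible by $q$ have upper density at most $2\epsilon/q$.

Choose a finite set $\cQ'\subset\cQ$ with $\log(1/\epsilon)\le\sum_{q\in\cQ'}1/q\le\log(1/\epsilon)+1$. The integers with no prime factor in $\cQ'$ have density at most $\epsilon$. So $\cE$ has upper density at most $\epsilon+2\epsilon(\log(1/\epsilon)+1)$. Since $\cE$ does not depend on $\epsilon$, it has density zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
We first work over $\Q$. Fix $h$ and $r$, and let $\cE$ be the set of $n$ for which $\Sha(A\times A^\vee/\Q_n)$ contains neither $(\Z/p^{h+1}\Z)^{\lfloor(\log n)^{\delta/2}\rfloor}$ nor $(\Q_p/\Z_p)^r$. Fix a prime $t\ge t_0$ with $t>p^r$. Suppose that $\psi$ has order divisible by $t$, that its order and its conductor $f$ are prime to $p$, and that it does not occur in $A(\Q^{\mathrm{ab}})\otimes\Qbar_p$. We claim that $\cE\cap f\Z$ has density zero.

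The sum of $1/n_0$ over the integers $n_0$ composed of primes in $\Sigma$ converges. It is therefore enough to treat $\cE\cap n_0\cN$ for each such $n_0$ divisible by $f$. If $\psi$ does not occur in $\cX_{n_0}\otimes\Qbar_p$, we apply Proposition \ref{density}. If it does occur, then \eqref{kummer} shows that the cofinitely generated $\cO$-module $\Sha(A/\Q_{n_0})[p^\infty]^\psi$ is infinite. As $|\cO/p|>t>p^r$, it contains $(\Q_p/\Z_p)^r$. Restriction to a finite extension has kernel of finite exponent, so in this case $\cE$ contains no multiple of $n_0$. This proves the claim.

If $\cQ$ is a set of primes of positive density, then $\prod_{q\in\cQ}(1-1/q)=0$. So a set of integers has density zero once its intersection with $q\Z$ has density zero for every $q\in\cQ$. Let $\ell_1\equiv1\pmod t$ be a prime of good reduction. By the claim and Proposition \ref{twist}, $\cE\cap\ell_1\ell_2\Z$ has density zero for a set of primes $\ell_2$ of positive density. Hence $\cE\cap\ell_1\Z$ has density zero. Varying $\ell_1$, we find that $\cE$ has density zero.

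Suppose that $A$ is an elliptic curve. Chinta proved that its analytic rank over $\Q(\mu_f)$ is $O_\epsilon(f^{7/8+\epsilon})$ for primes $f$ \cite{Ch}. The vanishing of $L(A,\psi,1)$ depends only on the Galois orbit of $\psi$ \cite{Sh}. So for large primes $f$, we have $L(A,\psi,1)\ne0$ whenever $\psi$ has conductor $f$ and order at least $(f-1)/p$. Take $f\equiv1\pmod t$ with $f\not\equiv1\pmod{p^2}$, and take $\psi$ whose order is the prime-to-$p$ part of $f-1$. By Kato's theorem \cite[Corollary 14.3]{Ka}, the $\psi$-isotypic part of the Selmer group over any $\Q_{n_0}$ with $f\mid n_0$ is finite. Thus $\psi$ does not occur in $\cX_{n_0}\otimes\Qbar_p$, and Proposition \ref{density} applies for every $n_0$. These primes $f$ have positive density, so the alternative $(\Q_p/\Z_p)^r$ is not needed.

Finally, let $A_0$ be a non-zero abelian variety over any number field $K$, and take $A$ to be its restriction of scalars to $\Q$. The algebra $K\otimes\Q_n$ is a product of $d\le[K:\Q]$ copies of $K(\mu_n)$, so
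\[
\Sha(A^2/\Q_n)\simeq\Sha(A_0/K(\mu_n))^{2d}.
\]
A fixed isogeny $A\times A^\vee\to A^2$ induces maps on the $p$-primary parts of $\Sha$ whose kernels are killed by some $p^\nu$ independent of $n$. A subgroup $(\Z/p^{h+\nu}\Z)^R$ or $(\Q_p/\Z_p)^R$ of $\Sha(A\times A^\vee/\Q_n)$ therefore yields a subgroup $(\Z/p^h\Z)^{\lceil R/2d\rceil}$ or $(\Q_p/\Z_p)^{\lceil R/2d\rceil}$ of $\Sha(A_0/K(\mu_n))$. As $h$ and $r$ were arbitrary, the theorem holds with $\kappa=\delta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For each prime $p$ dividing $|B|$, the $p$-primary part of $B$ embeds in $(\Z/p^h\Z)^r$ for some $h$ and $r$. For large $n$ it then embeds in both of the groups in Theorem \ref{growth}, and so it embeds in $\Sha(A/K(\mu_n))$ for almost all $n$. A finite intersection of sets of density one has density one.
\end{proof}

\end{document}
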